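# The induced subgraphs of character degree graphs of solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhlaghi, Casolo, Dolfi, Khedri and Pacifici proved that the complement of the character degree graph of a finite solvable group is bipartite. We determine exactly which graphs are induced subgraphs of such a complement. In particular, every induced cycle has length four. We also extend Pálfy's inequality to all solvable groups, complete the classification of degree graphs with at most eight vertices, and prove Lewis's conjecture on Fitting heights.

## 1. Introduction

All groups are finite and solvable. Let $\rho(G)$ be the set of primes dividing some irreducible character degree of $G$. The graph $\Delta(G)$ has vertex set $\rho(G)$, and two primes are adjacent if their product divides a degree. We call two primes *linked* if they are adjacent in the complement $\bar\Delta(G)$.

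**Known results.** Pálfy [18] proved that $\bar\Delta(G)$ has no triangle. Akhlaghi, Casolo, Dolfi, Khedri and Pacifici [1] proved that it has no odd cycle; see [2] for nonsolvable groups. More is known in special cases.

* If $\Delta(G)$ is disconnected, with components of sizes $a\le b$, then $b\ge 2^a-1$. This is Pálfy's inequality [19].
* Diameter three occurs [11], and then $\Delta(G)$ is partitioned into cliques of sizes $a$ and $b\ge 2^a$ [5, 20].
* Several particular families of graphs have been excluded; see [3].
* The classifications of the degree graphs with 5, 6, 7 and 8 vertices [12, 4, 10, 14] leave 1, 9, 44 and 204 graphs undecided.

**New results.** Call a connected bipartite graph with parts $A,B$ an *umbrella* if

* the set $A_0$ of vertices of $A$ adjacent to all of $B$ is nonempty, and
* the neighbourhoods of the vertices of $A\setminus A_0$ are all equal or are pairwise disjoint.

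A *star* is a graph $K_{1,b}$ with $b\ge0$. Stars and complete bipartite graphs are umbrellas.

**Theorem A.** *A finite graph is isomorphic to an induced subgraph of $\bar\Delta(G)$ for some solvable group $G$ if and only if all its components are umbrellas.*

In an umbrella, any two neighbourhoods of vertices of $A$ are nested or disjoint. So every induced cycle of $\bar\Delta(G)$ has length four, and there is no induced path on six vertices.

**Theorem B.** *Suppose $\bar\Delta(G)$ has exactly $\kappa$ isolated vertices. Each component that is not a star is an umbrella whose parts $A,B$, of sizes $a,b\ge2$, satisfy the following.*

1. *Either $b+\kappa\ge2^a-1$, or $b+\kappa=2^a-2$ and $\kappa\ge 2^{a-1}-1$.*
2. *If the component is not complete bipartite, and exactly $b_0$ vertices of $B$ have no neighbour in $A\setminus A_0$, then $b_0+\kappa\ge 2^a-2^{|A\setminus A_0|}+1$.*

Pálfy's inequality is the case where $\bar\Delta(G)$ is complete bipartite. Part 1 also gives $2^a\le|\rho(G)|$. So if $\bar\Delta(G)$ is connected with $v$ vertices, then $\Delta(G)$ has a clique of size at least $v-\log_2v$, compared with $v/2$ from [1].

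For $b_0,b_1\ge1$, let $Z(b_0,b_1)$ be $K_{2,b_0+b_1}$ with $b_0$ edges deleted at one vertex of the part of size two.

**Theorem C.** *A graph with at most eight vertices is the degree graph of a solvable group if and only if its complement is a disjoint union of stars, $\kappa$ of which are single vertices, and at most one further component, which is*

* *$K_{2,b}$ with $b\ge2$ and $b+\kappa\ge3$, or*
* *$Z(b_0,b_1)$ with $b_0+\kappa\ge3$.*

Thus exactly 9, 17, 28 and 47 graphs with 5, 6, 7 and 8 vertices occur. The numbers previously known to occur were 9, 15, 24 and 39 (see the table in [9]). In particular, the five-vertex graph left open in [12] does not occur.

Our last result was conjectured by Lewis (see [13]). Moretó [16] proved it with a larger absolute constant; see also [17].

**Theorem D.** *If at most one vertex of $\Delta(G)$ is adjacent to all the others, then $G$ has Fitting height at most $4$.*

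Our use of semilinear groups and primitive prime divisors follows [19, 5, 1]. The main new step is the Lie-theoretic analysis in Section 4.

## 2. Preliminaries

The letters $R,S,T$ denote Sylow subgroups for the primes $r,s,t$. We write $F=F(G)$ and $F_k(G)$ for the terms of the Fitting series, and $\widehat W$ for the dual of an abelian group $W$. We use the Itô–Michler theorem and Zsigmondy's theorem [15, 6.2] freely.

When a group $H$ acts on a set, a point is *$r$-good* if it is fixed by exactly one Sylow $r$-subgroup of $H$.

**Lemma 2.1.**

(a) *Let $N\trianglelefteq G$, and let $\theta\in\operatorname{Irr}(N)$ extend to its stabilizer. Then $s$ divides no degree over $\theta$ if and only if $s\nmid\theta(1)$, $\theta$ is $s$-good for $G/N$, and $G/N$ has abelian Sylow $s$-subgroups.*

(b) *Let a $p'$-group $J$ act on a $p$-group $U$. If $\lambda$ is an irreducible character of a $J$-invariant central factor of $U$, then $J_\theta\le J_\lambda$ for all $\theta\in\operatorname{Irr}(U\mid\lambda)$, with equality for some $\theta$.*

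(c) *In (b), the actions of $J$ on $\operatorname{Irr}(U)$ and on the conjugacy classes of $U$ are isomorphic. A class fixed by a subgroup of $J$ contains an element fixed by it.*

Part (a) follows from the theorems of Clifford and Gallagher. For (b) and (c), see [8, 13.28, 13.24, 13.8].

An abelian group $W\ne1$ is an *$\mathcal N_r$-module* for $H$ if $H$ has more than one Sylow $r$-subgroup and all nonidentity elements of $W$ are $r$-good. Let $\Gamma=\Gamma(p^n)$ be the semilinear group of $\mathbb F=\mathbb F_{p^n}$, and let $\Gamma_0=\mathbb F^\times$. The stabilizer in $\Gamma$ of a nonzero vector is cyclic.

**Lemma 2.2.** *Let $W$ be an $\mathcal N_r$-module for $H$. Put $C=C_H(W)$ and $\bar H=H/C$, and let $\nu$ be the number of Sylow $r$-subgroups of $H$. Then $C$ normalizes each of them, and $W$ is irreducible, say of order $p^n$. Either $p^n=9$, $r=3$ and $\bar H\ge \mathrm{SL}_2(3)$ (the exceptional case), or $\bar H\le\Gamma(p^n)$. In the second case put $m_r=|\bar R|$. Then:*

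(a) *$m_r\mid n$, $\nu=(p^n-1)/(p^{n/m_r}-1)$ and $r\nmid p^n-1$. Hence $r$ is odd unless $r=p=2$, and $p,\nu$ determine $n,m_r$.*

(b) *$X_r=[\Gamma_0,\bar R]$ is a subgroup of $\bar H$ of order $\nu$, and $\nu$ is coprime to $p^{n/m_r}-1$. This subgroup is irreducible, and $C_\Gamma(X_r)=\Gamma_0$.*

(c) *If $R$ is abelian, its normal closure is $X\rtimes R$, where $X\trianglelefteq H$ maps isomorphically onto $X_r$. We identify $X$ with $X_r$.*

(d) *If $r$ is odd, then neither the trivial module nor $W$ is an $X_r$-constituent of $\Lambda^2W$, and $|X_r|$ is divisible by a primitive prime divisor of $p^n-1$.*

*Proof.* Each Sylow $r$-subgroup is normal in the stabilizer of some vector, so $C$ normalizes it. Irreducibility and the dichotomy are [5, Lemma 3.6].

Since $\bar R$ fixes a nonzero vector, it is conjugate in $\Gamma$ to a group of field automorphisms. Counting vectors gives $\nu$. If $r\mid p^n-1$, then $p^{n/m_r}\equiv1$ and $\nu\equiv m_r\equiv0\pmod r$, which is absurd. This proves (a), since $p^{n/m_r}$ is the $p$-part of $\nu-1$.

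By coprime action, $[\bar H\cap\Gamma_0,\bar R]$ and $[\Gamma_0,\bar R]$ both have order $\nu$ and meet $C_{\Gamma_0}(\bar R)$ trivially. As $\nu>p^{n/2}$, the group $X_r$ lies in no proper subfield. This proves (b).

For (c), put $K=R^H$ and $R_0=R\cap C=O_r(C)$. Then $R_0\le Z(K)$ and $[C,K]\le R_0$. So the preimage of the cyclic group $X_r$ in $K$ is $R_0\times X$, with $X$ an abelian $r'$-group. Since $K=X\rtimes R$ is generated by $r$-elements, $C_X(R)=1$. Hence $X\cap C=1$.

The first claim of (d) is [5, Lemma 3.2]. For the second, (a) gives $n\ge3$ and $p^n\ne64$. ∎

In the situation of (c), a point fixed by a nonidentity element of $X_r$ is never $r$-good. Also, a point fixed by two Sylow $r$-subgroups is fixed by such an element.

## 3. The structure forced by a linked pair

Let $U$ be a normal $p$-subgroup of $G$, and put $V=U/U'$ and $\bar G=G/C_G(V)$. Let $\mathcal R$ be the set of primes $r$ such that $\widehat V$ is an $\mathcal N_r$-module for $G/U$ and $G/U$ has abelian Sylow $r$-subgroups. Put
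$$\mathcal T=\rho(G)\setminus(\rho(G/U)\cup\{p\}).$$

**Hypothesis (S).** $V$ is a chief factor of order $p^n$ that is complemented in $G/U'$, the group $\bar G$ acts on $\widehat V$ as a subgroup of $\Gamma(p^n)$, and $\mathcal R\ne\emptyset$.

Note that $p$ may belong to $\mathcal R$. Via the trace form, $\bar G$ also acts semilinearly on $V$, with the same subgroup of multiplications.

**Lemma 3.1.** *Assume (S).*

(a) *A prime linked to some $r\in\mathcal R$ is not in $\rho(G/U)$, so it lies in $\mathcal T\cup\{p\}$.*

(b) *For $t\in\mathcal T$, the group $T$ is abelian, $UT\trianglelefteq G$, $U=[U,T]$ and $1\ne\bar T\le\Gamma_0$. If $\chi\in\operatorname{Irr}(G)$ lies over $\theta\in\operatorname{Irr}(U)$, then $t\mid\chi(1)$ if and only if $T$ moves $\theta$.*

(c) *If $s$ is linked to a prime divisor of $|\bar G\cap\Gamma_0|$, then $s\in\mathcal R$ or $s=p\notin\rho(G/U)$.*

(d) *A prime $r\in\mathcal R\setminus\{p\}$ divides some degree over $\theta\in\operatorname{Irr}(U)$ if and only if $\theta$ is not $r$-good for $G/U$.*

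(e) *Let $r\in\mathcal R\setminus\{p\}$ and $t\in\mathcal T$ be linked. If $M$ is a chief factor of $G$ in $U$ not centralized by $T$, then $\widehat M$ is an $\mathcal N_r$-module for $G/U$, of order $p^n$.*

(f) *If $p\in\rho(G)\setminus\rho(G/U)$, then $U'\ne1$, and a character over $\theta\in\operatorname{Irr}(U)$ has degree divisible by $p$ if and only if $\theta(1)>1$.*

*Proof.* (a) Put $H=G/U$ and $H_0=C_H(X_r)$, the preimage of $\bar G\cap\Gamma_0$. Every linear character of $X_r$ extends to $H_0$. So any $\psi\in\operatorname{Irr}(H_0)$, multiplied by a suitable linear character, lies over a faithful character of $X_r$ and induces irreducibly to $H$. Thus $|H:H_0|\psi(1)$ is a degree, and it is divisible by $r$. A prime linked to $r$ therefore divides neither $|H:H_0|$ nor any $\psi(1)$.

(b) By definition, $TU/U$ is normal and abelian. As $t\in\rho(G)$, the group $T$ acts nontrivially on $U$, hence on $V=U/\Phi(U)$. So $U=[U,T]$. Since $|H:H_0|$ is a degree of $H$, we have $\bar T\le\Gamma_0$. The last claim is Clifford theory in the normal subgroup $UT$, which has $t'$-index.

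(c) The given prime divides the length of every orbit on $\widehat V\setminus\{1\}$. By Lemma 2.1(a), all these characters are $s$-good, and $G/U$ has abelian Sylow $s$-subgroups. So $s\in\mathcal R$ or $s\notin\rho(G/U)$. Part (b) excludes $s\in\mathcal T$.

(d) The preimage of $X_rR\le G/U$ is normal of $r'$-index in $G$, and is a coprime extension of $U$. Apply Lemma 2.1(a) to it.

(e) The group $T$ moves every nonprincipal $\lambda\in\widehat M$. So every character of $U$ over $\lambda$ is $r$-good, and by Lemma 2.1(b) so is $\lambda$. Lemma 2.2(a) gives the order.

(f) The Sylow $p$-subgroup $P$ is normal and $P/U$ is abelian. Lift some $X_r$ to a $p'$-subgroup $X$ of $G$. Then $[P,X]\le U$, so $P/U'=V\times C_{P/U'}(X)$ is abelian. Thus $U'=P'\neq1$, and the claim follows. ∎

**Lemma 3.2.** *Assume (S), that $U'\neq1$, and that $\mathcal R$ contains an odd prime $r$. Then every prime $s$ linked to $p$ lies in $\mathcal R\cup\mathcal T$.*

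*Proof.* Assume $s\in\rho(G/U)$; we show that $s\in\mathcal R$. Factor out $[U',U]$, so that $U'$ is a quotient of $\Lambda^2V$. Lift $X_r$ to a $p'$-subgroup $X$. By Lemma 2.2(d), $C_U(X)=1$, so $H=N_G(X)$ complements $U$.

The group $C=C_H(V)$ centralizes $X$ and $U'$. For $c\in C$, the map $v\mapsto[v,c]$ is an $X$-homomorphism $V\to U'$, so it is trivial. Thus $C$ centralizes $U$. Since $H/C$ has cyclic Sylow $p$-subgroups, every irreducible character of $U$ extends to its stabilizer [8, 6.28, 11.22, 11.31].

By Lemma 2.1(a), the nonlinear characters of $U$ are $s$-good and $S$ is abelian. Hence $H$ has several Sylow $s$-subgroups, all normalized by $C$. By Lemma 2.1(b), $\widehat{U'}$ is an $\mathcal N_s$-module for the normal $p'$-subgroup $J=(\bar G\cap\Gamma_0)\bar S$ of $\bar G$.

Write $|U'|=p^{n'}$. By Lemma 2.2(b), $J'\le\Gamma_0$ acts irreducibly on $U'$, so $n'\le n$. Take $Y\le X_r$ whose order is a primitive prime divisor of $p^n-1$. As $\bar S\not\le\Gamma_0=C_\Gamma(Y)$, we have $s\le n<|Y|$, and $Y$ does not normalize $\bar S$. Thus $Y$ acts nontrivially on $U'$, which gives $n'=n$.

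The kernel of $\bar S$ on $U'$ is normal in $J$, so it centralizes $Y$. It is trivial, because $s\nmid p^n-1$ by Lemma 2.2(a). So $\bar G$ has $(p^n-1)/(p^{n/|\bar S|}-1)$ Sylow $s$-subgroups. Each fixes $p^{n/|\bar S|}-1$ nonzero vectors of $\widehat V$, and no two fix the same one. Hence $s\in\mathcal R$. ∎

**Lemma 3.3.** *Let $r,t$ be linked, with $R$ not normal and $t\mid|F_2(G):F|$. Then one of the following holds.*

* *Hypothesis (S) holds for some $U$, with $r\in\mathcal R$ and $t\in\mathcal T$.*
* *The pair is exceptional: $r=3$, $t=2$, and $G$ has a normal $3$-subgroup $U$ such that $\widehat{U/U'}$ is an exceptional $\mathcal N_3$-module for $G/U$, and $G/U$ has abelian Sylow $3$-subgroups.*

*Proof.* Take $T_0\in\operatorname{Syl}_t(F_2(G))$ and put $U=[O_{t'}(F),T_0]$. Then $1\ne U=[U,T_0]$, and $U$ and $UT_0$ are normal in $G$. By the Frattini argument, $V=U/U'$ is complemented.

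Every orbit on $\widehat V\setminus\{1\}$ has length divisible by $t$. So all these characters are $r$-good, and $G/U$ has abelian Sylow $r$-subgroups. Some degree is divisible by all prime divisors of $|F_2(G):F|$ [15, 17.3], so $r$ is not one of them. Hence $RU/U$ is not normal. Now apply Lemmas 2.2 and 3.1(a). ∎

**Lemma 3.4.** *If $r,t$ are linked and neither $R$ nor $T$ is normal, then $r$ or $t$ divides $|F_2(G):F|$.*

*Proof.* Let $G$ be a minimal counterexample. Then $\Phi(G)=1$, so $G=F\rtimes H$, and $\widehat F$ is a faithful completely reducible $H$-module. The primes $r,t$ divide $|H|$ but not $|F(H)|$. By minimality and Lemma 3.3, we may assume that $H$ satisfies (S) with $r\in\mathcal R$ and $t\in\mathcal T$. Indeed $p\mid|F(H)|$, so $r\ne p$. This excludes the exceptional case and shows that $r$ is odd.

Choose an irreducible $W\le\widehat F$ on which $U$ acts nontrivially. Then $p\nmid|W|$ and $C_W(U)=0$. Lemma 2.1(a) gives:

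(†) A vector of $W$ fixed by no Sylow $t$-subgroup of $H$ is $r$-good. The same holds with $r$ and $t$ interchanged.

Factoring out $C_U(W)\le U'$, we may assume that $U$ is faithful on $W$. Lemma 3.1(e) and the inequality $n-n/m_r\ge2$ give:

(‡) If $M$ is a chief factor in $U$ not centralized by $T$, then no Sylow $r$-subgroup centralizes a maximal subgroup of $M$.

If $1\ne E\le U$ is elementary abelian and normal in $H$, then $W=\bigoplus_K C_W(K)$, where $K$ runs over the maximal subgroups of $E$. The *support* of a vector is the set of $K$ at which its component is nonzero. Lift $X_r$ to a $p'$-subgroup $X$ of $H$.

*Step 1: $X$ centralizes $Z(U)$.* Otherwise, take a minimal normal subgroup $E\le[Z(U),X]$ of $H$. Either $T$ centralizes $E$, or $X$ is irreducible on $E$ and $T$ acts through a subfield of $\operatorname{End}_X(E)$. So $T$ normalizes all maximal subgroups of $E$ or none.

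If it normalizes none, then a nonzero $w\in C_W(K)$ is $r$-good. The Sylow $r$-subgroup fixing $w$ is normalized by $K$, so it centralizes $K$. This contradicts (‡).

So $UT$ preserves every $C_W(K)$. Let $\Omega$ be an $X$-orbit of subgroups $K$ with $C_W(K)\ne0$. Then $|\Omega|>1$, since $E=[E,X]$ and $\gcd(|X|,p-1)=1$. Every divisor of $|X|$ is odd and congruent to $1$ modulo $r$, so $|\Omega|\ge2r+1$.

A Sylow $r$-subgroup that stabilizes a nonempty subset of $\Omega$ stabilizes $\Omega$. It has exactly one fixed point there, as $C_{X_r}(R)=1$. So it stabilizes only subsets of size $0$ or $1$ modulo $r$.

Choose $\Sigma\subset\Sigma'\subseteq\Omega$ of sizes $2$ and $r+2$. By (†), a vector $w$ with support $\Sigma$ is fixed by a unique Sylow $t$-subgroup, say $T$. If $w'$ has support $\Sigma'\setminus\Sigma$, then some Sylow $t$-subgroup fixes $w+w'$. It fixes $w$, so it is $T$. Thus $T$ centralizes $C_W(K)$ for $K\in\Sigma'\setminus\Sigma$. So does $U=[U,T]$, a contradiction.

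*Step 2.* Let $E\le U$ be minimal among the normal subgroups of $H$ not centralized by $T$, and let $E/E_0$ be a chief factor. Then $T$ centralizes $E_0$, and so does $U=[U,T]$. By Step 1, so does $X$.

Lemmas 3.1(e) and 2.2(d) show that the commutator map $\Lambda^2(E/E_0)\to E_0$ is trivial. So $E$ is abelian, and by minimality it is elementary abelian. As $X$ acts nontrivially on $E$, Step 1 gives $1\ne[E,U]\le E_0$.

Choose $\mu\in\widehat E$ that is not $U$-invariant and has $C_W(\ker\mu)\ne0$. Let $\Omega$ be the set of characters of $E$ that agree with $\mu$ on $E_0$. Its members have distinct kernels, and $UTX$ permutes them. Each Sylow $t$-subgroup, and each nontrivial subgroup of $X$, fixes exactly one member.

Suppose $t$ is odd. Take a $U$-conjugate $\mu'\ne\mu$ and a vector with support $\{\ker\mu,\ker\mu'\}$. No Sylow $t$-subgroup fixes this vector, so it is $r$-good. Hence a Sylow $r$-subgroup centralizes $\ker\mu\cap\ker\mu'$. The image of this subgroup in $E/E_0$ has index $p$, contrary to (‡).

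Suppose $t=2$. Replacing $\mu$ by a $U$-conjugate, assume that it is not the $X$-fixed member $\mu_0$ of $\Omega$. For $0\ne w\in C_W(\ker\mu)$, the vector $\sum_{x\in X}w^x$ is $X$-fixed, so it is not $r$-good. Some Sylow $2$-subgroup therefore fixes it, and stabilizes the $X$-orbit of $\mu$. This orbit has odd size, so the subgroup fixes one of its members. It also fixes their product $\mu_0^{|X|}$, hence $\mu_0$. So it fixes two members of $\Omega$, a contradiction. ∎

**Lemma 3.5.** *Let $P$ be a normal Sylow $p$-subgroup of $G$, and let $s$ be linked to $p$. Then $S$ is abelian, $S\le F_3(G)$, and $s$ is linked to no other prime with a normal Sylow subgroup.*

*Proof.* Let $H\ge S$ be a complement of $P$, and let $M$ be a chief factor in $P'$. By Lemma 2.1, $S$ is abelian and all nonprincipal characters of $M$ are $s$-good for $H$. So either $S^H=S$, or $S^H=X_s\rtimes S$ with $X_s$ cyclic and faithful on $M$. Hence $PS^H\le F_3(G)$, and $C_{S^H}(M)$ is an $s$-group.

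Any other nonabelian normal Sylow subgroup $P_2$ centralizes $M$. So $PS^H\times P_2$ is normal in $G$, and it has a degree divisible by $s$ and by the prime of $P_2$. ∎

**Corollary 3.6.** *A component of $\bar\Delta(G)$ that is not a star contains linked primes $r,t$ such that (S) holds with $r\in\mathcal R$ and $t\in\mathcal T$.*

*Proof.* Otherwise, by Lemmas 3.3 and 3.4, each edge of the component is exceptional or has an end with a normal Sylow subgroup. Both primes of an exceptional pair have nonabelian, nonnormal Sylow subgroups. By Lemma 3.5, such a pair would be the whole component.

Two primes with normal Sylow subgroups are not linked. So each edge has exactly one such end, and its other end has degree one by Lemma 3.5. The component is then a star. ∎

## 4. The $p$-group $U$

Assume (S). For $r\in\mathcal R\setminus\{p\}$, let $\mathcal T_r$ be the set of primes in $\mathcal T$ linked to $r$. Let $\mathcal R^*$ be the set of those $r$ with $\mathcal T_r\neq\emptyset$. Call $r\in\mathcal R^*$ *full* if every nonprincipal irreducible character of $U$ is $r$-good. In that case $\mathcal T_r=\mathcal T$.

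**Proposition 4.1.** *The sets $\mathcal T_r$, for $r\in\mathcal R^*$ not full, are all equal or pairwise disjoint.*

The proof occupies this section. Assume that two distinct non-full primes $r_1,r_2$ are linked to the same $t_0\in\mathcal T$. We must show that the sets are all equal. Note that $U$ is nonabelian, since $r_1$ is not full.

### Notation

The Sylow subgroups of $G/U$ for the primes in $\mathcal R^*\cup\mathcal T$ generate a normal $p'$-subgroup. Lift it to $G$, and let $J$ be the group that the lift induces on $U$. Identify $V$ with $\mathbb F$, so that $J\le\Gamma$, and put $X=J\cap\Gamma_0$. In this section $R$ and $T$ are Sylow subgroups of $J$. By Lemmas 3.1 and 2.1(c):

(∗) $t\in\mathcal T_r$ if and only if every class of $U$ moved by $T$ is $r$-good. This property passes to $J$-invariant quotients of $U$.

So for $r\in\mathcal R^*$ all classes outside $U'$ are $r$-good. Also, $C_U(T)\ne1$ if $t\in\mathcal T_r$ and $r$ is not full.

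Let $\gamma_k$ be the terms of the lower central series of $U$. Let $L=\bigoplus L_k$, with $L_k=\gamma_k/\gamma_{k+1}$, be the associated Lie algebra over $\mathbb F_p$, and put $\tilde L=L\otimes\mathbb F$. A vector has *weight* $w$ if each $a\in X$ multiplies it by $a^w$. The *twists* of $w$ are the weights $p^jw$.

The space $\tilde L_1$ has a basis $e_j$ ($j\in\mathbb Z/n$) such that $e_j$ has weight $p^j$ and the Frobenius map on scalars sends $e_j$ to $e_{j+1}$. The group $J$ permutes the lines $\mathbb Fe_j$ by shifts of the index. The group $R$ induces the shifts by multiples of $n/m_r$.

A *family* is the collection of the $n$ shifts of a Lie monomial in the $e_j$. Its members are all zero or all nonzero, and its span is $J$-invariant. Call it *regular* if it is nonzero and has $n$ distinct weights. The span of a regular family is a free $R$-module of dimension $n$. If that span is $\tilde L_k$, then every nonzero $u\in L_k$ has all its coordinates nonzero.

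Put $m=m_{r_1}m_{r_2}\ge15$. The group $X_0=X_{r_1}X_{r_2}$ has order $M=(p^n-1)/(p^{n/m}-1)$. We compare weights by their cyclic base-$p$ expansions, using the next lemma.

**Lemma 4.2.** *If two integers in $[0,p^n-1)$ are congruent modulo $M$, and together have fewer than $m$ nonzero base-$p$ digits, then they are equal.*

*Proof.* Multiplication by $p$ modulo $p^n-1$ rotates the digits. Some cyclic gap between occupied positions exceeds $n/m$. After a rotation, both integers are therefore less than $p^{n-n/m}\le M$. ∎

**Lemma 4.3.** *Let $r\in\mathcal R^*$ and $x\in C_U(R)\setminus U'$. Put $C_l=\{u\in U:[x,u]\in\gamma_{l+1}\}$.*

(a) *The image of the homomorphism $C_l\to L_{l+1}$, $u\mapsto[x,u]$, contains $[L_{l+1},R]$.*

(b) *If each of $\tilde L_1,\dots,\tilde L_k$ is spanned by a regular family, then $\operatorname{ad}x$ maps $[L_k,R]$ onto $[L_{k+1},R]$.*

(c) *If in addition $k\le3$, then any regular family in $\tilde L_{k+1}$ spans it.*

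*Proof.* (a) Work modulo $\gamma_{l+2}$. For $z\in L_{l+1}$, the class of $xz$ is fixed by a Sylow $r$-subgroup. That subgroup fixes $xU'$, so it is $R$. Hence for $g\in R$ there is $u$ with $(xz)^u=xz^g$, that is, $[x,u]=[z,g]$.

(b) By induction and equality of dimensions, $\operatorname{ad}x$ is injective on $[L_j,R]$ for $j<k$. So $R$ centralizes $C_k/\gamma_k$. By (a) and coprime action, $[C_k,R]\le\gamma_k$ maps onto $[L_{k+1},R]$.

(c) By (b), $\dim[L_{k+1},R]\le n-n/m_r$. So $R$ centralizes the quotient of $\tilde L_{k+1}$ by the span of the family. Taking $r=r_1,r_2$ shows that $X_0$ centralizes this quotient. By Lemma 4.2, no sum of at most four powers of $p$ is divisible by $M$. So the quotient is zero. ∎

The next lemma uses neither (∗) nor the primes $r_1,r_2$.

**Lemma 4.4.** *Suppose $\tilde L_k$ is spanned by a nonzero family whose weights are coprime to $|X_r|$. Then $L_k$ is an $\mathcal N_r$-module. Every class in $\gamma_k\setminus\gamma_{k+1}$ is $r$-good provided that*
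$$[L_{k+l},R]\subseteq[u,L_l]\qquad\text{for all } l\ge1 \text{ and } 0\ne u\in C_{L_k}(R).$$
*This inclusion holds if $\tilde L_l$ and $\tilde L_{k+l}$ are spanned by regular families and, in coordinates, $[u,v]=0$ is a recurrence $v_{j+\delta}=c_jv_j$ with $\gcd(\delta,n)\mid n/m_r$.*

*Proof.* The family is regular, because $p$ has order $n$ modulo $|X_r|$. Each of the $|X_r|$ Sylow $r$-subgroups fixes $p^{n/m_r}-1$ nonzero vectors of $L_k$. No two fix the same one, since $X_r$ acts semiregularly. This proves the first claim.

Let $y\in\gamma_k$ have nonzero image $u\in C_{L_k}(R)$, and suppose $y$ is $R$-fixed modulo $\gamma_{k+l}$. Write $y=cz$ with $c\in C_U(R)$ and with $z\in\gamma_{k+l}$ mapping into $[L_{k+l},R]$. Conjugation by a suitable element of $\gamma_l$ removes $z$ modulo $\gamma_{k+l+1}$. By induction, $y$ is conjugate to an $R$-fixed element. No other Sylow $r$-subgroup fixes $u$, so the class is $r$-good.

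Finally, the solutions of the recurrence form a direct sum of spaces of dimension at most one, one for each coset of $\langle\delta\rangle$ in $\mathbb Z/n$. The group $R$ preserves each summand, and centralizes it because $r\nmid|\mathbb F^\times|$. So $\operatorname{ad}u$ is injective on $[L_l,R]$, and hence maps it onto $[L_{k+l},R]$. ∎

### Degrees two and three

The weight $p^a+p^b$ of $[e_a,e_b]$ determines $\{a,b\}$. The family of this bracket, if nonzero, is regular unless $b-a=n/2$. By Lemma 4.3(c), there is an $i$ with $0<i<n$ such that
$$[e_a,e_b]\ne0\iff b-a\equiv\pm i\pmod n.$$
Put
$$q=p^i,\qquad d=\gcd(i,n),\qquad N=n/d,\qquad w_k=1+q+\dots+q^{k-1},$$
$$f_j=[e_j,e_{j+i}],\qquad g_j=[e_j,f_{j+i}].$$
By the Jacobi identity, $\tilde L_3$ is spanned by the three families
$$[e_j,f_j],\qquad [e_{j+i},f_j],\qquad g_j. \tag{1}$$

When $p=2$ we also use the restricted Lie algebra $\mathcal L$ of the Jennings–Zassenhaus series $(D_k)$ of $U$, with scalars extended to $\mathbb F$ [6, Chapters 11–12]. Here $\gamma_k\le D_k$ and $D_2=U'$. Let $\mathcal L^0$ be the image of the natural graded homomorphism $\tilde L\to\mathcal L$. A basis of $\mathcal L^0$ and its iterated squares span $\mathcal L$, and squaring doubles weights. So every weight occurring in $U$ is a twist of a weight of $\mathcal L^0$.

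We have $e_j^{[2]}=0$, because $2^{j+1}$ is not a weight of $L_2$. Hence the first two families in (1) vanish in $\mathcal L$. Suppose that $N=2$ or $g_j=0$. Then $\mathcal L^0$ vanishes in degree three, so all weights in $U'$ are twists of $1+q$. The Sylow $t_0$-subgroup $T$ has a nontrivial fixed point, so it centralizes $U'$. Then so does $U=[U,T]$. We have shown:
$$\text{if } p=2 \text{ and } L_3\neq0,\text{ then } N>2\text{ and } g_j\ne0. \tag{2}$$

### The case $N=2$

We claim that $L_3=0$. Suppose not, and factor out $\gamma_4$. By (2), $p$ is odd. The family $[e_j,f_j]$ spans $\tilde L_3$ and is regular. So $\dim[L_3,R]\ge2n/3$ for $r\in\mathcal R^*$.

Take $x$ and $C=C_2$ as in Lemma 4.3, and let $\bar x=\sum x_je_j$ be the image of $x$ in $V$. The kernel of $\operatorname{ad}x$ on $V$ is $\mathbb F_q\bar x$, and brackets vanish on it. So $C/\gamma_2=\mathbb F_q\bar x$ and $[L_3,R]\le C'\le L_3$.

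The group $X_1=X_0\cap\mathbb F_q$ normalizes $C$. Since $m$ is odd, $(q-1)/(q^{1/m}-1)$ divides $|X_1|$, so Lemma 4.2 applies to $X_1$ with $n/2$ in place of $n$. Now $C'/[C,\gamma_2]$ is a quotient of $\Lambda^2(\mathbb F_q\bar x)$, whose $X_1$-weights have two nonzero digits. The $X_1$-weights $3p^j$ of $L_3$ have one. Hence $C'=[C,\gamma_2]$.

After extension of scalars, $[C,\gamma_2]$ is spanned by the $n/2$ vectors $[x_je_j+x_{j+i}e_{j+i},f_j]$. This contradicts $\dim[L_3,R]\ge2n/3$.

So $U$ has class two. A primitive prime divisor of $p^n-1$ divides $1+q$ and every $|X_r|$. Thus no element of $U'$ is $r$-good, for any $r\in\mathcal R^*$. By (∗), $\mathcal T_r=\{t\in\mathcal T:[U',T]=1\}$, which is independent of $r$.

### The case $N>2$

Now $\tilde L_2$ is spanned by a regular family. Let $r\in\mathcal R^*$. By Lemma 4.3(b), $R$ centralizes the kernel of $\operatorname{ad}x$ on $V$. This kernel contains $\mathbb F_{p^d}\bar x$, so $m_r\mid N$. In particular $N\ge15$.

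Let $k_r$ be $r$ times the $r$-part of $N/m_r$. It is a power of $r$ dividing $N$, so $3\le k_r\le N/3$. An element $a\in\Gamma_0$ with $a^{w_k}=1$ lies in the subfield of degree $\gcd(ki,n)$. With Lemma 2.2(b), this gives
$$\gcd(ki,n)\mid n/m_r\quad\text{and}\quad\gcd(w_k,|X_r|)=1\qquad(1\le k<k_r). \tag{3}$$
For $k=k_r$, the group $R$ acts nontrivially on $\mathbb F_{p^{dk}}$. Choose $a$ in this field and $g\in R$ with $a^g\ne a$. Then $a^g/a$ lies in $X_r$. Its $w_k$-th power is its norm to $\mathbb F_{p^d}$, which is $1$. Hence
$$\gcd(w_{k_r},|X_r|)>1. \tag{4}$$

If $p$ is odd, the families (1) have $3n$ distinct weights. If $p=2$, the $g_j$ have distinct weights with three nonzero digits, and the other weights have at most two. By Lemma 4.3(c) and (2), at most one of the three families is nonzero.

**Subcase I: one of the first two families in (1) is nonzero.** Replacing $i$ by $n-i$ if necessary, assume $[e_j,f_j]\ne0$. Then $p$ is odd and $[e_k,f_j]=0$ for $k\ne j$. So $\operatorname{ad}u:L_1\to L_3$ is bijective for all $0\ne u\in L_2$.

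For $k\ne j$, the bracket $[f_k,f_j]$ can be nonzero only if both $j=k+i$ and $k=j+i$, which is impossible. So $[L_2,L_2]=0$. It follows that $\tilde L_4$ is spanned by the family $[e_j,[e_j,f_j]]$, whose weights are the twists of $3+q$.

Suppose $L_4=0$, and let $r\in\mathcal R^*$. By Lemma 4.4, all classes outside $L_3$ are $r$-good. If $\gcd(2+q,|X_r|)=1$, then the same lemma shows that $r$ is full. Otherwise no element of $L_3$ is $r$-good, and $\mathcal T_r=\{t\in\mathcal T:[L_3,T]=1\}$. This set is independent of $r$.

Suppose $L_4\ne0$, and factor out $\gamma_5$. Let $r\in\mathcal R^*$ and $t\in\mathcal T_r$. If $R$ centralized $L_4$, then so would $X_r$, and $|X_r|$ would divide both $3+p^i$ and $3p^{n-i}+1$. But $|X_r|>p^{2n/3}>4p^{n/2}$. So some $z\in L_4$ is not fixed by $R$.

Take $0\ne u\in C_{L_2}(R)$ and lift it to $y\in C_{\gamma_2}(J_u)$. Since $\gamma_2$ is abelian and $\operatorname{ad}u:L_1\to L_3$ is bijective, each class in $y\gamma_3$ meets $y\gamma_4$ in exactly one element. So the stabilizer in $J$ of the class of $yz$ is $J_u\cap J_z$.

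This stabilizer contains no Sylow $r$-subgroup, so it contains $T$. Hence $|T|$ divides both $1+q$ and $3+q$. Thus $\mathcal T_r=\{2\}$ for all $r\in\mathcal R^*$, and Subcase I is complete.

From now on, the first two families in (1) vanish. Put $E(j,1)=e_j$ and $E(j,k+1)=[e_j,E(j+i,k)]$, so that $E(j,k)$ has weight $p^jw_k$. Consider the matrix-unit relations
$$[E(a,k),E(b,l)]=\delta_{b,a+ki}\,E(a,k+l)-\delta_{a,b+li}\,E(b,k+l). \tag{5}$$
They hold in total degree at most three. Suppose they hold up to degree $l$, where $3\le l\le N-2$. Write $\varepsilon_s=e_{b+(s-1)i}$ and
$$E=E(b,l)=[\varepsilon_1,E(b+i,l-1)]=[E(b,l-1),\varepsilon_l].$$
Generators other than $\varepsilon_0,\dots,\varepsilon_{l+1}$ commute with $E$. The first expression gives $[E,\varepsilon_{l+1}]=E(b,l+1)$, and $[\varepsilon_s,E]=0$ for $3\le s\le l$. The second gives $[\varepsilon_s,E]=0$ for $1\le s\le l-2$.

This proves the case $k=1$ of (5) in degree $l+1$, except for the bracket with $l=3$ and $s=2$. The case $k=1$ implies the others by the Jacobi identity. The missing bracket is $h_j=[e_{j+i},g_j]$, and the two expressions give
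$$h_j=[f_j,f_{j+i}]=-h_j.$$

**Subcase II: $h_j=0$.** Then (5) holds for $k+l<N$. If the class of $U$ is less than $k_r$, then $r$ is full by (3) and Lemma 4.4, since for $u\in L_k$ and $v\in\tilde L_l$ the equation $[u,v]=0$ reads
$$u_av_{a+ki}=u_{a+li}v_a .$$
So $L_{k_r}\ne0$ for $r=r_1,r_2$. By (4), no element of $L_{k_r}$ is $r$-good. By (∗), $t_0$ divides $w_{k_r}$ for both primes. But $k_{r_1}$ and $k_{r_2}$ are coprime, so $w_{k_{r_1}}$ and $w_{k_{r_2}}$ are coprime. This subcase is therefore impossible.

**Subcase III: $h_j\ne0$.** Then $p=2$. The weight $w_2^2$ of $h_0$ has digits at positions $0,i+1,2i$, except that it is a twist of $9$ when $i\equiv\pm1$. So the $h_j$ form a regular family, and they span $\tilde L_4$ by Lemma 4.3(c). In particular $E(j,4)=0$, since $w_4$ has four nonzero digits.

Suppose $L_5=0$, and choose $r\in\{r_1,r_2\}$ with $r\ne3$. By (3), $w_2w_3$ is coprime to $|X_r|$. For $0\ne u\in L_2$, the equation $[u,v]=0$ is a recurrence with step $2i$ on $\tilde L_1$, and with step $i$ on $\tilde L_2$. For $0\ne u\in L_3$, the map $\operatorname{ad}u:L_1\to L_4$ is bijective. So $r$ is full by Lemma 4.4, a contradiction.

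Thus $L_5\ne0$. The two formulas for $h_j$ show that $[e_k,h_j]=0$ unless $k\in\{j,j+2i\}$. So $\tilde L_5$ is spanned by the families
$$[e_j,h_j]=[f_j,[f_j,e_{j+2i}]],\qquad [e_{j+2i},h_j]=[f_{j+i},[f_{j+i},e_j]]. \tag{6}$$
Replacing $i$ by $n-i$ if necessary, assume the first is nonzero. Then $w=2+2q+q^2$ is a weight of $U$.

The weight $2^{j+1}w_2$ occurs only once in $U/\gamma_5$, hence at most once in $U/D_5$. If $f_j^{[2]}$ were nonzero in $\mathcal L$, then $f_{j+1}$ and $f_j^{[2]}$ would be two independent vectors of this weight. So $f_j^{[2]}=0$, and by (6) $\mathcal L^0$ vanishes in degree five. Hence $w$ is a twist of $1$, $w_2$, $w_3$ or $w_2^2$.

The digits of $w$ are at positions $1,i+1,2i$. If two positions coincide, then carrying leaves two nonzero digits. So $w$ is not a twist of $1$.

Suppose $d>1$. Then the three positions are distinct, exactly two of them are congruent modulo $d$, and these two differ by $i$. But $w_2$ has only two digits, all three positions of $w_3$ are congruent, and the two congruent positions of $w_2^2$ differ by $2i\not\equiv\pm i$. This is a contradiction, so $d=1$.

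Let $r$ be non-full and $t\in\mathcal T_r$. As $C_U(T)\ne1$, the prime $t$ divides $w_2$ or $w_3$. Since $d=1$ and $t\mid2^n-1$, this means $t=3$ or $t=7$, respectively. Moreover $w=1+w_2^2=w_2+w_3$, so $t\nmid w$. As $w$ is a twist of $w_2$, $w_2^2$ or $w_3$, one of the two values of $t$ is excluded for all $r$. So the sets $\mathcal T_r$, for non-full $r$, are the same singleton. This proves Proposition 4.1. ∎

## 5. Necessity in Theorem A, and Theorem B

Let $\mathcal C$ be a component of $\bar\Delta(G)$ that is not a star, and choose $U$ as in Corollary 3.6. By Lemma 3.1, primes in $\mathcal R$ are linked only to primes in $\mathcal T\cup\{p\}$, and primes in $\mathcal T$ only to primes in $\mathcal R\cup\{p\}$.

Suppose $p$ is linked to a prime in $\mathcal R$, or to a divisor of $|\bar G\cap\Gamma_0|$. Then $p\in\mathcal R$ or $p\notin\rho(G/U)$. By Lemmas 3.1(a,f) and 3.2, all primes linked to $p$ then lie in $\mathcal R\cup\mathcal T$.

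Consequently $\mathcal C\subseteq\mathcal R\cup\mathcal T\cup\{p\}$. Also, every prime divisor of $|\bar G\cap\Gamma_0|$ is a vertex, and it is isolated or lies in $\mathcal T$.

**Case 1: $p$ is linked to some $t\in\mathcal T$.** Then $T$ fixes every nonlinear character of $U$. By Lemma 2.1(b) it centralizes $U'$. So $C_U(T)=U'\le Z(U)$, and $T$ fixes exactly $|U'|$ irreducible characters. Hence exactly one character lies over each nonprincipal character of $U'$. Counting classes shows that each coset $xU'\ne U'$ is a class. Therefore $|U'|=|U:C_U(x)|<p^n$.

Put $A=\mathcal R\cup\{p\}$ and $B=\{s\in\mathcal T:[U',S]=1\}$. A prime in $B$ divides exactly the degrees over the nonprincipal linear characters of $U$. So it is linked to all of $A$.

A prime in $\mathcal T\setminus B$ is not linked to $p$, by the argument just given for $t$. It is not linked to any prime of $\mathcal R\setminus\{p\}$, by Lemma 3.1(e) and $|U'|<p^n$. Since $\bar\Delta(G)$ has no triangle, $\mathcal C$ is complete bipartite with parts $A,B$.

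**Case 2: $p$ is linked to no prime in $\mathcal T$.** Put $A=\mathcal R^*$. If $p$ is linked to a prime in $\mathcal R$, then $p\notin\rho(G/U)$, and by Lemma 3.1(d,f) it is linked exactly to the full primes.

If no prime is full, then the sets $\mathcal T_r$ are not pairwise disjoint, as $\mathcal C$ is not a star. By Proposition 4.1 they all equal one set $B$, and $\mathcal C$ is complete bipartite.

If some prime is full, then $\mathcal C$ has parts $A$ and $B$, where $B$ is $\mathcal T$ or $\mathcal T\cup\{p\}$. The full primes are linked to all of $B$, so $\mathcal C$ is an umbrella by Proposition 4.1.

Connected induced subgraphs of umbrellas are umbrellas. This proves necessity in Theorem A. In both cases we have also shown:
$$\text{every prime divisor of }|\bar G\cap\Gamma_0|\text{ is isolated or lies in }B. \tag{7}$$

**Proof of Theorem B.** For $I\subseteq\mathcal R$, put $m_I=\prod_{r\in I}m_r$.

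Suppose first that $A\subseteq\mathcal R$, and put $Q=p^{n/m_A}$. For each nonempty $I\subseteq A$, choose a prime $y_I$ modulo which $Q$ has order $m_I$. The exceptions to Zsigmondy's theorem do not arise: if $m_I=2$ then $Q$ is even, and $(Q,m_I)=(2,6)$ would make $3\in\mathcal R$ divide $p^n-1$. The $y_I$ are distinct, and $y_I$ divides $|X_r|$ for $r\in I$. By (7), $b+\kappa\ge2^a-1$.

Otherwise we are in Case 1 with $p\notin\mathcal R$. Then $U'\ne1$ and all primes in $\mathcal R$ are odd. As $|U'|<p^n$, a subgroup of $X_r$ whose order is a primitive prime divisor of $p^n-1$ centralizes $U'$. But $U'$ is a quotient of $\Lambda^2V$. So $n$ is even, and the weights of $U'$ are twists of $1+p^{n/2}$.

Put $Q=p^{n/(2m_{\mathcal R})}$. For each nonempty $I\subseteq\mathcal R$, choose primes $y_I$ and $y_I'$ modulo which $Q$ has orders $m_I$ and $2m_I$. As before they exist, and they divide $|X_r|$ for $r\in I$. So $b+\kappa\ge2(2^{a-1}-1)$. The $y_I$ do not divide $1+p^{n/2}$, so they are not in $B$. Thus $\kappa\ge2^{a-1}-1$, which proves part 1.

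For part 2 we are in Case 2, $U'\ne1$, and $A_0$ is exactly the set of full primes. If $I$ contains a full prime $r$, then the subgroup of $X_r$ of order $y_I$ moves every nonprincipal character of $U$. By Lemma 3.1(d), $y_I$ is linked to no non-full prime. There are $2^a-2^{|A\setminus A_0|}$ such sets $I$. Finally, by Lemma 3.2, the vertex $p$ is isolated or is linked only to full primes. Together with (7), this proves part 2. ∎

## 6. Sufficiency in Theorem A

Fix $h\ge1$. We realize two umbrellas as induced subgraphs:

* one with $|A_0|=|A\setminus A_0|=h$, where the vertices of $A\setminus A_0$ have a common neighbourhood of size at least $h$;
* one with the same sizes, where these neighbourhoods are pairwise disjoint and have size at least $h$.

In both, at least $h$ vertices of $B$ lie in none of these neighbourhoods, and all primes in $\rho(G)$ exceed any prescribed bound.

This suffices. Every umbrella is an induced subgraph of one of these two for large $h$. Moreover, $\bar\Delta(G_1\times G_2)$ is the disjoint union of $\bar\Delta(G_1)$ and $\bar\Delta(G_2)$ when $\rho(G_1)\cap\rho(G_2)=\emptyset$.

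Let $n=r_1\cdots r_{2h}$, where $r_1<\dots<r_{2h}$ are primes in an interval $(x,2x)$ with $x$ large. We will choose a large prime $p\equiv-1\pmod n$, so that $\gcd(n,p^n-1)=1$. Let $X\le\mathbb F^\times$ have order $(p^n-1)/(p-1)$, and put $J=X\rtimes\operatorname{Gal}(\mathbb F/\mathbb F_p)$. Each prime divisor of $|X|$ is congruent to $1$ modulo some $r_j$, so it is large.

In both examples $G=U\rtimes J$, where $U$ is a $p$-group with a quotient $\mathbb F$ on whose nonzero vectors $X$ acts semiregularly. So $n$ and $|X|$ each divide a degree. By Lemma 2.1, primes $r\mid n$ and $t\mid|X|$ are linked if and only if every class of $U$ moved by $T$ is $r$-good.

**Equal neighbourhoods.** Put $n_1=r_1\cdots r_h$, and let $B_1$ be the set of prime divisors of $2^{n_1}+1$ other than $3$. No $r_j$ divides $2^n+1$, since $\gcd(n,r_j-1)=1$ and $r_j>3$. By Dirichlet's theorem we may therefore also require that

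* $p\equiv-2$ modulo $t$ times the $t$-part of $2^n+1$, for each $t\in B_1$;
* $p\equiv-1$ modulo every other prime divisor of $2^n+1$.

Then $\gcd(p+2,|X|)$ is the $B_1$-part of $|X|$.

Let $L=L_1\oplus L_2\oplus L_3$ be the graded Lie algebra with $L_k=\mathbb F$ and
$$[u,v]=uv^p-u^pv\in L_2\quad(u,v\in L_1),\qquad [u,z]=uz\in L_3\quad(u\in L_1,\ z\in L_2).$$
The Jacobi identity holds because a determinant with two equal columns vanishes. Let $a\in X$ act by $(a,a^{1+p},a^{2+p})$, and let the Galois group act on each coordinate. As $p>3$, the Lazard correspondence gives a group $U$ with a $J$-action and associated graded algebra $L$.

For $0\ne u\in L_1$, the map $\operatorname{ad}u$ has kernel $\mathbb F_pu$ on $L_1$ and maps $L_2$ onto $L_3$. For $0\ne z\in L_2$, the map $\operatorname{ad}z$ sends $L_1$ onto $L_3$. Also $\gcd(1+p,|X|)=1$. By Lemma 4.4, all classes outside $L_3$ are $r$-good for every $r\mid n$.

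If $r\nmid n_1$, then the primes in $B_1$ divide $p^{n/r}-1$, so $\gcd(p+2,|X_r|)=1$. By Lemma 4.4, $r$ is linked to every prime divisor of $|X|$.

If $r\mid n_1$, then a primitive prime divisor of $2^{2r}-1$ lies in $B_1$ and divides $|X_r|$. So no element of $L_3$ is $r$-good, and among the divisors of $|X|$ the prime $r$ is linked exactly to $B_1$. This also gives $|B_1|\ge h$. Prime divisors of $(p^{r_j}-1)/(p-1)$ for $j>h$ give $h$ divisors of $|X|$ outside $B_1$.

**Disjoint neighbourhoods.** We use skew polynomial groups, as in [11, 7]. Let $B_r$ be the set of prime divisors of $(p^r-1)/(p-1)$. For $r\mid n$ these sets are pairwise disjoint. By Dirichlet's theorem, we may choose $p$ to have order $r$ modulo $h$ prescribed primes, for each prime $r\mid n$. Then $|B_r|\ge h$.

Let $D=\mathbb F((\tau))$, with $\tau a=a^p\tau$. This is a division algebra of degree $n$ over the local field $K=\mathbb F_p((\tau^n))$. Put $U_k=1+\tau^k\mathbb F[[\tau]]$ and $c=r_h$. Then
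$$G=D^\times/K^\times U_{c+1}=U\rtimes J,\qquad U=U_1/U_{c+1},$$
and $a\in X$ multiplies the coefficient of $\tau^k$ by $a^{p^k-1}$.

Let $r\mid n$ and $t\in B_r$. Then $T\le\mathbb F_{p^r}^\times$, since $t\nmid n$. Take $u\in U_1\setminus U_{c+1}$ and a maximal subfield $E$ of $D$ containing $u$. If $E/K$ has residue degree $f$, then $E$ has value group $f\mathbb Z$, where $\tau$ has value $1$.

* If $r\mid f$, then the roots of unity in $E$ show that $T$ fixes the class of $u$.
* If $r\nmid f$, then a uniformizer of $E$ shows that some Sylow $r$-subgroup fixes this class.
* If two Sylow $r$-subgroups fix the class, then it contains an element fixed by some $1\ne a\in X_r$. That element involves only powers of $\tau^r$, so $T$ fixes it.

Thus $r$ is linked to all of $B_r$.

If $r>c$, then the first possibility cannot occur, since $f$ divides the value of $u-1$, which is at most $c$. The third cannot occur either. So every nontrivial class is $r$-good, and $r$ is linked to all prime divisors of $|X|$.

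If $r\le c$, then the class of $1+\tau^r$ is fixed by $1\ne X\cap\mathbb F_{p^r}\le X_r$, so it is not $r$-good. It is moved by $T$ for every prime divisor $t\notin B_r$ of $|X|$. So among these divisors, $r$ is linked exactly to $B_r$. This completes the proof of Theorem A. ∎

## 7. Proofs of Theorems C and D

**Proof of Theorem C.** Suppose $|\rho(G)|\le8$. By Theorem B, a component with $a\ge3$ needs $a+b+\kappa\ge9$ vertices. So each component that is not a star is $K_{2,b}$ with $b+\kappa\ge3$, or $Z(b_0,b_1)$ with $b_0+\kappa\ge3$. Two such components would need at least nine vertices.

For the converse, the groups $\mathbb F_{2^n}\rtimes\Gamma(2^n)$ with $n=15,33,51,55$ realize $K_{2,b}$ for $b=3,4,5,6$. Indeed their degrees are $2^n-1$ and the divisors of $n$, and $2^n-1$ is coprime to $n$ and has exactly $b$ prime divisors.

Degree graphs of diameter three have been constructed as follows: one with six vertices [11], two with seven [10], and three with eight [14]. Their complements are connected and not complete bipartite. By the first paragraph, these complements are precisely the six graphs $Z(b_0,b_1)$ with $b_0\ge3$ and $b_0+b_1\le6$.

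If $y\in\rho(G)$, then taking the direct product with a nonabelian $y$-group isolates $y$ in $\bar\Delta(G)$ and changes no other edge. This realizes $K_{2,2}$ with one isolated vertex. It also realizes $Z(b_0,b_1)$ with $3-b_0$ isolated vertices, for $b_0\le2$ and $b_1\le3$.

Finally, any star can be added by a direct product on new primes. Let $\ell\mid p-1$, with $p$ odd. Extend the extraspecial group of order $p^3$ and exponent $p$ by a cyclic group of order $\ell$ acting as $\operatorname{diag}(a,a^{-1})$. The resulting group has degrees $1$, $\ell$ and $p$. ∎

**Proof of Theorem D.** Sylow subgroups for primes outside $\rho(G)$ lie in $F$. By Lemmas 3.3–3.5, 3.1(b) and 2.2(c), the Sylow subgroups for both primes of a non-exceptional linked pair lie in $F_3(G)$. At most one vertex is linked to no other. So if there is no exceptional pair, then $G/F_3(G)$ has prime power order, and we are done.

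Suppose $\{2,3\}$ is exceptional, and put $H=G/U$ with $U$ as in Lemma 3.3. Then $2$ and $3$ are linked in $H$. The group $H$ has nonabelian Sylow $2$-subgroups, and it has exactly four Sylow $3$-subgroups, which are abelian.

If the Sylow $2$-subgroup of $H$ is normal, then the quotient by it has a normal Sylow $3$-subgroup. So $|H:F_2(H)|$ is prime to $6$.

Otherwise, Lemmas 3.3 and 3.4 give (S) for $H$ and some subgroup $U^*$. Necessarily $t=3$ and $r=p=2$. Counting Sylow $3$-subgroups shows that the chief factor in (S) has order $4$, so $m_2=2$ and $|X_2|=3$. Now $U^*T\le F_2(H)$. By Lemma 2.2, $H/U^*T$ has a normal Sylow $2$-subgroup, and $O_2(H)$ has index $2$ in a Sylow $2$-subgroup of $H$.

In both cases $G/F_3(G)$ is a $3'$-group with a normal Sylow $2$-subgroup of order at most two. At most one other prime divides its order. So it is nilpotent, and $G$ has Fitting height at most $4$. ∎

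## References

1. Z. Akhlaghi, C. Casolo, S. Dolfi, K. Khedri, E. Pacifici, On the character degree graph of solvable groups, *Proc. Amer. Math. Soc.* 146 (2018), 1505–1513.
2. Z. Akhlaghi, C. Casolo, S. Dolfi, E. Pacifici, L. Sanus, On the character degree graph of finite groups, arXiv:1809.10415.
3. M. W. Bissler, T. Debowski, T. F. Hoelker, J. Laubacher, L. Ravaglia, G. Sivanesan, On prime character degree graphs occurring within a family of graphs (iii), arXiv:2606.05331.
4. M. W. Bissler, J. Laubacher, M. L. Lewis, Classifying character degree graphs with six vertices, *Beitr. Algebra Geom.* 60 (2019), 499–511.
5. C. Casolo, S. Dolfi, E. Pacifici, L. Sanus, Groups whose character degree graph has diameter three, *Israel J. Math.* 215 (2016), 523–558.
6. J. D. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic Pro-$p$ Groups*, 2nd ed., Cambridge Univ. Press, 1999.
7. S. Dolfi, R. Hafezieh, P. Spiga, On the structure of the character degree graphs having diameter three, arXiv:2402.19335.
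8. I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.
9. J. Laubacher, M. L. Lewis, L. Ravaglia, A. Summers, Constructing solvable groups whose character degree graphs generalize the bowtie, arXiv:2608.19374.
10. J. Laubacher, M. Medwid, D. Schuster, Classifying character degree graphs with seven vertices, arXiv:2308.01216.
11. M. L. Lewis, A solvable group whose character degree graph has diameter 3, *Proc. Amer. Math. Soc.* 130 (2002), 625–630.
12. M. L. Lewis, Classifying character degree graphs with 5 vertices, in *Finite Groups 2003*, de Gruyter, 2004, 247–265.
13. M. L. Lewis, An overview of graphs associated with character degrees and conjugacy class sizes in finite groups, *Rocky Mountain J. Math.* 38 (2008), 175–211.
14. M. L. Lewis, A. Summers, Classifying prime character degree graphs with eight vertices, arXiv:2603.15851.
15. O. Manz, T. R. Wolf, *Representations of Solvable Groups*, Cambridge Univ. Press, 1993.
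16. A. Moretó, Fitting height and character degree graphs, *Algebr. Represent. Theory* 10 (2007).
17. C. P. Morresi Zuccari, Fitting height and diameter of character degree graphs, *Comm. Algebra* 41 (2013).
18. P. P. Pálfy, On the character degree graph of solvable groups I: three primes, *Period. Math. Hungar.* 36 (1998), 61–65.
19. P. P. Pálfy, On the character degree graph of solvable groups II: disconnected graphs, *Studia Sci. Math. Hungar.* 38 (2001), 339–355.
20. C. B. Sass, Character degree graphs of solvable groups with diameter three, *J. Group Theory* 19 (2016).
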